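# A short proof of the Fredholm theorem for Floer operators of Hamiltonian PDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fabert and Lamoree proved that the linearized Floer operator of a Hamiltonian PDE with regularizing nonlinearity is Fredholm between Sobolev spaces adapted to the small divisors. We give a short, self-contained proof. After division by the free operator, the small divisors are absorbed in a single compactness statement, and a parametrix can be written down. The proof needs no Galerkin estimates, no finite-dimensional Floer theory, no adjoint problem and no regularity theory for Floer curves.

## 1. Introduction

### Setting

We use the setting of [FL]. Let $(\mathbb H_r)_{r\in\mathbb R}$ be a Hilbert scale with complex structure $J$ and orthogonal complex basis $(z_n)$, where $|z_n|_r=\theta_n^r$ and $\theta_n\to\infty$. We may assume $\theta_n\ge1$. Let $Az_n=\lambda_nz_n$, with $\lambda_n$ real and $|\lambda_n|\lesssim\theta_n^d$. The flow $\phi_t=e^{tJA}$ is isometric on every $\mathbb H_r$.

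Fix a period $T$, and let $\epsilon_n\in(-\pi/T,\pi/T]$ be the residue of $\lambda_n$ modulo $2\pi/T$. These are the small divisors. One assumes that, for some $h_0\ge 2d$,
$$|\epsilon_n|\ge c_a\,\theta_n^{-a}\qquad\text{for every }a>h_0,\text{ with }c_a>0. \tag{1}$$

Let $(M,\omega)$ be a finite-dimensional symplectic manifold with a compatible almost complex structure, also written $J$. The flow $\phi_t$ acts trivially on $M$. The nonlinearity $F_t=F_{t+T}$ is a function on $M\times\mathbb H_{-h}$, for some $h>h_0$. It is of class $C^{\lfloor h/d\rfloor+2}$, with $C^{\lfloor h/d\rfloor}$ dependence on $t$.

Maps and sections satisfy the twisted periodicity condition $u(t+T)=\phi_{-T}u(t)$, indicated by a subscript $\phi$. We put $G_t=F_t\circ\phi_t$, choosing the sign of $t$ to match this condition.

Fix an integer $k$ and a real number $h'$ with
$$1<k\le\lfloor h/d\rfloor,\qquad h_0<h'<h .$$
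Put $V_r=\mathbb R^{\dim M}\oplus\mathbb H_r$ and
$$X=H^k(\mathbb R\times S^1,\mathbb R^{\dim M})\oplus\widetilde H^k_\phi(\mathbb R^2,\mathbb H_{h'}),\qquad Y=H^{k-1}_\phi(\mathbb R^2,V_{h'}).$$
Here $\widetilde H^k_\phi$ is the completion of the smooth decaying sections in the norm $\|(\partial_s+J\partial_t)\xi\|_Y$. Let $X_\circ$ and $Y_\circ$ be the corresponding spaces of functions of $t$ alone.

An orbit is a solution of $J\partial_tu+\nabla G_t(u)=0$. It is *nondegenerate up to small divisors* if the linearization of this equation, in a unitary frame, is an isomorphism $X_\circ\to Y_\circ$.

Given orbits $u^\pm$, let $\mathcal B$ be the space of maps $\tilde u=(\tilde u_M,\tilde u_{\mathbb H})$ with the following two properties.

- The component $\tilde u_M$ is an $H^k$ cylinder asymptotic to $u^\pm_M$.
- The component $\tilde u_{\mathbb H}$ differs by an element of $\widetilde H^k_\phi$ from a fixed reference map that converges to $u^\pm_{\mathbb H}$, in $H^k$ on unit strips.

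Floer curves are the zeros in $\mathcal B$ of $\partial_s\tilde u+J\partial_t\tilde u+\nabla G_t(\tilde u)$. Let $D_{\tilde u}$ be the linearization of this expression in a unitary frame.

**Theorem 1** (cf. [FL, Theorem 4.12]). *Let $u^\pm$ be nondegenerate up to small divisors. For every Floer curve $\tilde u$, and indeed for every $\tilde u\in\mathcal B$, the operator $D_{\tilde u}:X\to Y$ is Fredholm whenever it is defined.*

"Defined" means that $D_{\tilde u}X\subset Y$, which the statement in [FL] presupposes. There the inclusion is derived from a regularity property of $\nabla^2G$ asserted in [FL, Proposition 2.6]. In the appendix we check the inclusion under that property, for all $k$ and $h'$. We also show that the assumptions on $F$ alone do not always imply it. Thus Theorem 1 covers every case in which the operator of [FL, Theorem 4.12] exists. The nonlinear Fredholm property in [FL] is, by definition, this statement at every Floer curve.

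### Previous work

The only earlier proof I know is the one in [FL]. It has four parts.

1. Regularity is proved for orbits, Floer curves and kernels (Lemmas 4.4 and 4.10, Propositions 4.6 and 4.11).
2. The Hessian is approximated by Galerkin truncations, at a polynomial rate (Lemma 4.13).
3. Finite-dimensional Floer theory [AD, §8.7] is applied to the truncations. The growth of its constants is balanced against that rate in a system of block estimates (Lemma 4.14).
4. A second system of block estimates gives a semi-Fredholm inequality, and the cokernel is treated through the adjoint.

The general theorems on $\partial_s+L(s)$ due to Robbin–Salamon [RS], Rabier [Ra] and Frauenfelder–Weber [FW] do not apply. They require a spectral gap at $s=\pm\infty$, whereas small divisors put $0$ in the essential spectrum. On the usual $L^2$ domain a gap is in fact necessary [LT]. Nor can one patch inverses on $X$ in the usual way, because multiplication by a cutoff $\beta(s)$ is unbounded on $X$ when $\inf|\epsilon_n|=0$.

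### What is new

The new contribution is the proof. We divide by a free operator to obtain an operator $1+K$. We study it on plain $L^2$, where cutoffs are harmless, in three steps.

1. Its two limits $1+K_\pm$ are invertible, by Pythagoras' theorem.
2. For a partition of unity $\beta_\pm(s)$, the operator $\sum_\pm\beta_\pm(1+K_\pm)^{-1}$ is a parametrix.
3. A power of $K$ maps $L^2$ into $Y$, so the kernel and cokernel on $Y$ are those on $L^2$.

No result of [FL] is used, and neither is the Floer equation. The tools are textbook facts about the Fourier transform, Sobolev spaces, and compact and self-adjoint operators.

The individual devices are classical. Passing to $1+K$ is the Birman–Schwinger idea; see [KR] for its use in time-periodic PDEs. Inverting the ends by Fourier transform and patching goes back at least to paired convolution operators [GF] and operators on cylindrical ends [LM]. Step 3 uses an elementary commutator estimate in the spirit of [KP].

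## 2. The linear theorem

**Theorem 2.** *Let $S(s,t)$ and $S^\pm(t)$ be uniformly bounded, strongly continuous families of real-linear operators $V_{-h}\to V_h$ that preserve twisted periodicity. Assume:*

- *(a) $\sup_t\|S(s,t)-S^\pm(t)\|\to0$ as $s\to\pm\infty$;*
- *(b) each $S^\pm(t)$ is symmetric on $V_0$, and $J\partial_t+S^\pm$ maps $X_\circ$ onto $Y_\circ$;*
- *(c) $D=\partial_s+J\partial_t+S$ maps $X$ into $Y$.*

*Then $D:X\to Y$ is a bounded Fredholm operator.*

### Dividing by the free operator

Rescale $(s,t)$ so that $T=2\pi$. Complexify all spaces and operators; the new scalar $i$ is distinct from $J$. Let $P$ be the projection of $V_r$ onto its finite-dimensional summand, and set
$$L_0=J\partial_t+\tfrac12P,\qquad D_0=\partial_s+L_0,\qquad B=S-\tfrac12P,\qquad B^\pm=S^\pm-\tfrac12P .$$

Let $W_r=L^2_\phi(\mathbb R,V_r)$. The space $W_0$ has an orthonormal basis $\psi_\alpha(t)=e^{i\tau_\alpha t}v_\alpha$ with
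$$Jv_\alpha=\pm iv_\alpha,\qquad L_0\psi_\alpha=\ell_\alpha\psi_\alpha,\qquad \|\psi_\alpha\|_{W_r}=\theta_\alpha^r .$$
There are two kinds of modes.

- For those coming from $z_n$, we have $\tau_\alpha\in\mathbb Z\mp\epsilon_n$, $\ \ell_\alpha=\mp\tau_\alpha$ and $\theta_\alpha=\theta_n$.
- For those coming from $\mathbb R^{\dim M}$, we have $\tau_\alpha\in\mathbb Z$, $\ \ell_\alpha=\mp\tau_\alpha+\frac12$ and $\theta_\alpha=1$.

Write $\eta=\sum\eta_\alpha(s)\psi_\alpha(t)$. Let $\sigma$ be the Fourier variable dual to $s$, and put $p=(\sigma,\tau_\alpha)$ and $\langle p\rangle=(1+|p|^2)^{1/2}$. For $j,r\in\mathbb R$, let $H^j_r$ be the space with norm
$$\|\eta\|_{j,r}^2=\sum_\alpha\theta_\alpha^{2r}\int\langle p\rangle^{2j}\,|\hat\eta_\alpha(\sigma)|^2\,d\sigma .$$
Thus $Y=H^{k-1}_{h'}$. The operator $D_0$ is the Fourier multiplier $i\sigma+\ell_\alpha$. From (1) and the list of modes,
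$$\theta_\alpha^{-h'}\langle p\rangle\lesssim|i\sigma+\ell_\alpha|\lesssim\langle p\rangle,\qquad\text{and}\qquad |i\sigma+\ell_\alpha|\asymp\langle p\rangle\ \text{ if }|p|\ge\tfrac12 . \tag{2}$$
For the modes from $\mathbb R^{\dim M}$, the last relation holds for all $p$. Setting $\sigma=0$ gives the key fact:
$$\theta_\alpha^{-h}|\ell_\alpha|^{-1}\lesssim\theta_\alpha^{h'-h}\langle\tau_\alpha\rangle^{-1}\longrightarrow0\qquad(\alpha\to\infty). \tag{3}$$

Let $R$ be the multiplier $(i\sigma+\ell_\alpha)^{-1}$. By (2) and (3), the maps
$$R:H^{j-1}_{h'}\to H^j_0,\qquad R:H^0_0\to H^0_{-h} \tag{4}$$
are bounded.

Up to equivalence, the norm of $X$ is $\|\xi\|_X=\|D_0\xi\|_Y$. Finite sums of modes with Schwartz coefficients are dense in $Y$ and are preserved by $R$. Hence $R:Y\to X$ is an isomorphism. Likewise $X_\circ=L_0^{-1}Y_\circ$.

Put
$$K=BR,\qquad K_\pm=B^\pm R .$$
These operators map $H^0_0$ boundedly into $H^0_h\subset H^0_0$, and $DR=1+K$. By (c) and the closed graph theorem, $K$ is also bounded on $Y$. Equivalently, $B:X\to Y$ is bounded. It remains to show that $1+K$ is Fredholm on $Y$.

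### Step 1. The operators $1+K_\pm$ are invertible on $H^0_0$

By (3), the diagonal operator $L_0^{-1}:W_0\to W_{-h}$ is compact. So $B^\pm L_0^{-1}$ is compact on $W_0$. By (b), the range of $1+B^\pm L_0^{-1}$ contains the dense subspace $Y_\circ$. By the Fredholm alternative, $1+B^\pm L_0^{-1}$ is invertible on $W_0$.

Since $B^\pm$ is bounded and symmetric, $L_0$ and $L=L_0+B^\pm$ are self-adjoint on $W_0$ with the same domain. On that domain $Lw=(1+B^\pm L_0^{-1})L_0w$, so $\|Lw\|\asymp\|L_0w\|$. Therefore, uniformly in $\sigma\in\mathbb R$,
$$\|(i\sigma+L)w\|^2=\sigma^2\|w\|^2+\|Lw\|^2\asymp\sigma^2\|w\|^2+\|L_0w\|^2=\|(i\sigma+L_0)w\|^2 .$$
For $\sigma\ne0$, both $i\sigma+L$ and $i\sigma+L_0$ map the domain bijectively onto $W_0$. Hence
$$(i\sigma+L)(i\sigma+L_0)^{-1}=1+B^\pm(i\sigma+L_0)^{-1}$$
is invertible, and its inverse is continuous and uniformly bounded in $\sigma\neq0$. After Fourier transform in $s$, the operator $1+K_\pm$ is multiplication by this family. Plancherel's theorem proves the claim.

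### Step 2. The operator $1+K$ is Fredholm on $H^0_0$

Choose a smooth function $\beta_+(s)$ equal to $0$ for $s\le-1$ and to $1$ for $s\ge1$. Put $\beta_-=1-\beta_+$. We claim that, for every continuous $f(s)$ vanishing at infinity,
$$fR\ \text{ and }\ [\beta_\pm,R]\quad\text{are compact from }H^0_0\text{ to }H^0_{-h}. \tag{5}$$

On the mode $\alpha$, the operator $R$ acts as $r_\alpha=(\partial_s+\ell_\alpha)^{-1}$ on $L^2(\mathbb R)$. This is convolution with a one-sided decaying exponential. So $fr_\alpha$ is Hilbert–Schmidt if $f$ has compact support, and it is compact in general by uniform approximation of $f$. Then $[\beta_\pm,r_\alpha]=r_\alpha\beta_\pm'r_\alpha$ is compact too. The operators in (5) are thus direct sums of compact blocks. The block norms are $O(\theta_\alpha^{-h}|\ell_\alpha|^{-1})$, which tends to zero by (3). This proves (5).

By (a), we can choose such an $f$ with $\|\beta_\pm(s)(S(s,t)-S^\pm(t))\|\le f(s)$. Then
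$$\|\beta_\pm(K-K_\pm)\eta\|_{0,0}\le\|fR\eta\|_{0,-h},$$
so $\beta_\pm(K-K_\pm)$ is compact on $H^0_0$. So are $[\beta_\pm,K]=B[\beta_\pm,R]$ and $[\beta_\pm,K_\pm]=B^\pm[\beta_\pm,R]$.

Write $U=1+K$ and $U_\pm=1+K_\pm$, and let $\equiv$ denote equality modulo compact operators. We have shown
$$U\beta_\pm\equiv\beta_\pm U\equiv\beta_\pm U_\pm\equiv U_\pm\beta_\pm .$$
Since $\beta_++\beta_-=1$, it follows that
$$U\,(\beta_+U_+^{-1}+\beta_-U_-^{-1})\equiv1\equiv(U_+^{-1}\beta_++U_-^{-1}\beta_-)\,U .$$
An operator that is invertible modulo compact operators is Fredholm (Atkinson's theorem).

### Step 3. Passing from $H^0_0$ to $Y$

In this step write $\|\cdot\|_j=\|\cdot\|_{j,h'}$. We claim that $K$ gains half a derivative:
$$\|K\eta\|_j\lesssim\|\eta\|_{j-1/2}\qquad\text{for }\tfrac12\le j\le k-1. \tag{6}$$

For $\mu\in\mathbb Z^2$, let $\eta^\mu$ be the part of $\eta$ with frequencies $p\in\mu+[-\frac12,\frac12)^2$. By density we may assume that only finitely many $\eta^\mu$ are nonzero. Multiplication by $e_\mu=e^{i\mu\cdot(s,t)}$ preserves twisted periodicity, shifts frequencies by $\mu$ and commutes with $B$. So
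$$K\eta^\mu=e_\mu B\xi_\mu,\qquad\text{where }\xi_\mu=e_{-\mu}R\eta^\mu\text{ has frequencies in }[-\tfrac12,\tfrac12)^2 .$$
For $\mu=0$ we have $\|\xi_0\|_X=\|\eta^0\|_{k-1}\lesssim\|\eta^0\|_0$. For $\mu\ne0$, (2) gives $\|\xi_\mu\|_X\lesssim\|\xi_\mu\|_0\lesssim\langle\mu\rangle^{-1}\|\eta^\mu\|_0$. Since $B:X\to Y$ is bounded, in both cases
$$\|B\xi_\mu\|_{k-1}\lesssim\langle\mu\rangle^{-1}\|\eta^\mu\|_0 . \tag{7}$$

We also have the elementary inequality
$$|\langle\mu+p\rangle^j-\langle\mu\rangle^j|\lesssim\langle\mu\rangle^{j-1}\langle p\rangle^{k-1}. \tag{8}$$
For $|p|\le\langle\mu\rangle/2$ it follows from the mean value theorem. Otherwise the left side is $\lesssim\langle p\rangle^j$, and $\langle p\rangle^{j-(k-1)}\lesssim\langle\mu\rangle^{j-(k-1)}\le\langle\mu\rangle^{j-1}$.

Let $\Lambda$ be the multiplier $\langle p\rangle$, and split
$$\Lambda^jK\eta=K\sum_\mu\langle\mu\rangle^j\eta^\mu+\sum_\mu(\Lambda^j-\langle\mu\rangle^j)\,e_\mu B\xi_\mu .$$
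By (4), $K:H^{-1}_{h'}\to H^0_{h'}$ is bounded, which controls the first term. The second is controlled by (7) and (8). We obtain
$$\|K\eta\|_j\lesssim\|\eta\|_{j-1}+\sum_\mu\langle\mu\rangle^{j-2}\|\eta^\mu\|_0\lesssim\|\eta\|_{j-1/2},$$
using Cauchy–Schwarz and $\sum_{\mu\in\mathbb Z^2}\langle\mu\rangle^{-3}<\infty$. This proves (6).

Since $KH^0_0\subset H^0_{h'}$, iterating (6) gives $K^{2k-1}H^0_0\subset Y$. So $K$ is nilpotent on the vector space $H^0_0/Y$, and $U=1+K$ is bijective there. In other words, for $\eta\in H^0_0$,
$$U\eta\in Y\ \Longrightarrow\ \eta\in Y,\qquad\text{and}\qquad H^0_0=Y+UH^0_0 .$$
The first statement shows that $U$ has the same kernel on $Y$ as on $H^0_0$, and that $UY=Y\cap UH^0_0$, which is closed in $Y$. The second then gives $Y/UY\cong H^0_0/UH^0_0$. By Step 2, $U$ is Fredholm on $Y$. This proves Theorem 2. ∎

## 3. Proof of Theorem 1

We check that $D_{\tilde u}$ has the form required by Theorem 2, up to a compact term.

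Let $\Phi$ be the unitary frame along $\tilde u_M$, extended by the identity on $\mathbb H_r$. As usual, it is of class $H^k$ and is $H^k$-asymptotic to frames $\Phi^\pm$ along $u^\pm_M$. Linearizing with the Levi-Civita connection gives $D_{\tilde u}=\partial_s+J\partial_t+\Sigma+\Gamma$, where
$$\Sigma=\phi_{-t}\,\big[\Phi^{-1}\nabla^2F_t(\phi_t\tilde u)\,\Phi\big]\,\phi_t,\qquad
\Gamma\xi=\Phi^{-1}\big((\nabla_s\Phi+J\nabla_t\Phi)\xi+(\nabla_{\Phi\xi}J)\,\partial_t\tilde u_M\big).$$
The matrix $\Gamma$ acts only on $\mathbb R^{\dim M}$. The same formulas along $u^\pm$ define $\Sigma^\pm$ and $\Gamma^\pm$. The linearization at the orbit $u^\pm$ is $J\partial_t+S^\pm$, with $S^\pm=\Sigma^\pm+\Gamma^\pm$.

**The term $\Sigma$.** By (4), $X\subset H^2_0$. By Sobolev embedding, $\tilde u$ is continuous into $M\times\mathbb H_0$ and converges uniformly to $u^\pm$. So the bracket in $\Sigma$ extends to a norm-continuous family of operators $V_{-h}\to V_h$ on the compact set $[-\infty,\infty]\times S^1$. The $\phi_t$ are strongly continuous isometries. Hence $\Sigma$ is bounded and strongly continuous, and it converges in norm to $\Sigma^\pm$, uniformly in $t$.

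**The term $\Gamma$.** This matrix is linear in the first derivatives of $(\tilde u_M,\Phi)$, with coefficients that are smooth functions of $(\tilde u_M,\Phi)$. In two variables and for $k\ge2$, the space $H^k$ is an algebra and multiplication $H^k\times H^{k-1}\to H^{k-1}$ is continuous. Therefore $\Gamma^\pm\in H^{k-1}(S^1)\subset C^0(S^1)$, and
$$E:=\Gamma-\beta_+\Gamma^+-\beta_-\Gamma^-\in H^{k-1}(\mathbb R\times S^1).$$
Approximate $E$ in $H^{k-1}$ by smooth compactly supported matrices. Rellich's theorem then shows that multiplication by $E$ is compact from $H^k$ to $H^{k-1}$, hence from $X$ to $Y$.

**Symmetry.** The Hessians $\Sigma^\pm$ are symmetric. So are $\Gamma^\pm$: for constant vectors $x,y$, using $\omega=\langle J\cdot,\cdot\rangle$,
$$\langle\Gamma^\pm x,y\rangle-\langle\Gamma^\pm y,x\rangle=\partial_t\big(\omega(\Phi^\pm x,\Phi^\pm y)\big)-d\omega(\partial_tu_M^\pm,\Phi^\pm x,\Phi^\pm y)=0 .$$

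Thus $S=\Sigma+\beta_+\Gamma^++\beta_-\Gamma^-$ satisfies (a). It satisfies (b) by nondegeneracy, and (c) because $D_{\tilde u}$ and $E$ map $X$ into $Y$. By Theorem 2, $D_{\tilde u}-E$ is Fredholm. Since $E$ is compact, $D_{\tilde u}$ is Fredholm. ∎

## Appendix. When is the operator defined?

This appendix concerns only the inclusion presupposed in the statement of the theorem.

**Proposition 3.** *We have $D_{\tilde u}X\subset Y$ for all $\tilde u\in\mathcal B$ in each of the following cases.*

1. *The map $(t,u)\mapsto\nabla^2G_t(u)$ is $C^k$ on $\mathbb R\times M\times\mathbb H_0$, with values in the operators $V_{-h}\to V_h$. This is the property used in [FL].*
2. *$h'+(k-1)d\le h$.*

Case 2 includes all $k$ and $h'$ when $F$ is $h$-regularizing for every $h$, as for particles with smooth shape functions.

*Proof.* Section 3 shows that $\Gamma X\subset Y$, so only $\Sigma$ matters. By (4), $X\subset H^k_0$. The map $\tilde u$ is bounded in $H^k$ on unit strips, and $\tilde u(\mathbb R\times[0,T])$ is relatively compact in $M\times\mathbb H_0$.

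In case 1, the Sobolev chain rule shows that $\Sigma$ is bounded in $H^k$ on unit strips. The product rule gives $\Sigma H^k_0\subset H^k_h\subset Y$.

In case 2, multiplication by $\phi_{\pm t}$ takes $H^j$ functions with values in $V_r$ to $H^j$ functions with values in $V_{r-jd}$. Since $kd\le h$, the preceding argument applies to $\nabla^2F$, $\phi_t\tilde u$ and $\phi_t\xi$ at the level $-h$. It shows that $\phi_t\Sigma\xi$ is $H^k$ with values in $V_h$ for every $\xi\in X$. Hence $\Sigma\xi\in H^{k-1}_{h-(k-1)d}\subset Y$. ∎

**Example.** The inclusion can fail outside these cases. Suppose that $h'+(k-1)d>h$ and that $|\lambda_n|\asymp\theta_n^d$, as for the wave and Schrödinger equations. Choose $\rho\in\mathbb H_h$ with $A^{k-1}\rho\notin\mathbb H_{h'}$.

Let $M$ be closed, let $f$ be a $C^2$-small Morse function on $M$, and let $\gamma$ be a nonconstant negative gradient line of $f$. Choose a smooth function $\chi$ on $M$ that vanishes near the critical points and has $\chi(\gamma(0))=1$. Then
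$$F(x,v)=f(x)+\tfrac12\chi(x)\langle v,\rho\rangle^2$$
is smooth on $M\times\mathbb H_{-h}$, and $\tilde u=(\gamma(s),0)$ is a Floer curve. Its ends are nondegenerate up to small divisors, because the field decouples near them.

Choose a finite combination $z$ of basis vectors with $\langle z,\rho\rangle=1$, and $g\in C_c^\infty(\mathbb R)$ with $g(0)=1$. Then $\xi=g(s)\phi_{-t}z$ lies in $X$, but
$$\Sigma\xi=g(s)\,\chi(\gamma(s))\,\phi_{-t}\rho\notin Y .$$
So the regularity asserted in [FL, Proposition 2.6] has to be read as an assumption on $G$, and the words "whenever it is defined" cannot be dropped from Theorem 1.

## References

[AD] M. Audin, M. Damian, *Morse Theory and Floer Homology*, Universitext, Springer, 2014.

[FL] O. Fabert, N. Lamoree, *Floer homology for Hamiltonian PDEs: Fredholm theory*, arXiv:2107.14074.

[FW] U. Frauenfelder, J. Weber, *On the spectral flow theorem of Robbin–Salamon for finite intervals*, arXiv:2412.16332.

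[GF] I. C. Gohberg, I. A. Feldman, *Convolution Equations and Projection Methods for Their Solution*, Amer. Math. Soc., 1974.

[KP] T. Kato, G. Ponce, *Commutator estimates and the Euler and Navier–Stokes equations*, Comm. Pure Appl. Math. 41 (1988), 891–907.

[KR] I. Kmit, L. Recke, *Fredholmness and smooth dependence for linear time-periodic hyperbolic systems*, arXiv:1005.0689.

[LM] R. B. Lockhart, R. C. McOwen, *Elliptic differential operators on noncompact manifolds*, Ann. Scuola Norm. Sup. Pisa 12 (1985), 409–447.

[LT] Y. Latushkin, Y. Tomilov, *Fredholm differential operators with unbounded coefficients*, arXiv:math-ph/0308002.

[Ra] P. J. Rabier, *The Robbin–Salamon index theorem in Banach spaces with UMD*, Dyn. Partial Differ. Equ. 1 (2004), 303–337.

[RS] J. Robbin, D. Salamon, *The spectral flow and the Maslov index*, Bull. London Math. Soc. 27 (1995), 1–33.
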